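\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lessapprox}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\BV}{BV}

\begin{document}

\title{Bounded gaps between primes in short intervals,\\ beyond the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alweiss and Luo proved that if $\delta\geq 0.525$ and $x$ is large, then $[x-x^\delta,x]$ contains $\gg x^\delta/(\log x)^k$ integers at which at least $c_\delta\log k$ of $k$ admissible linear forms are prime. The Generalized Riemann Hypothesis gives this for all $\delta>\frac12$, with any $c_\delta<\frac12(\delta-\frac12)$. We go past that constant, unconditionally, for every $\delta>\frac35$. For $\delta\geq\frac23$ we obtain any $c_\delta<\frac12(\delta-\frac12+\frac3{140})$. The main step is an equidistribution theorem of Zhang type for primes in short intervals.
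\end{abstract}

\section{Introduction}

The Prime Number Theorem suggests that $[x-x^\delta,x]$ contains about $x^\delta/\log x$ primes. Guth and Maynard \cite{gm} proved this for $\delta>\frac{17}{30}$. A lower bound of the right order was found by Baker, Harman, and Pintz \cite{bhp} at the exponent $0.525$, and by Li \cite{li} at $0.52$.

One may also ask that some of these primes lie very close together. Call a set $\HH=\{L_1,\dots,L_k\}$ of distinct linear forms $L_i(n)=a_in+h_i$, with integer coefficients and $a_i\geq1$, \emph{admissible} if $\prod_iL_i(n)$ has no fixed prime divisor. After Zhang \cite{zhang} established bounded gaps between primes, Maynard \cite{maynard} and Tao showed that $\gg\log k$ of the forms are simultaneously prime infinitely often. Pintz \cite{pintz} showed that one can also keep all the $L_i(n)$ free of small prime factors. The short interval version of these results is the estimate
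\begin{equation}\label{eq:main}
\#\Big\{n\in[x-h,x]:\ \sum_{i=1}^k1_\PP(L_i(n))\geq c\log k,\ \ P^-\Big(\prod_{i=1}^kL_i(n)\Big)\geq n^{c_1}\Big\}\gg\frac{h}{(\log x)^k}
\end{equation}
for $x^\delta\leq h\leq x$, where $\PP$ is the set of primes and $P^-$ denotes the least prime factor. The constant $c$ governs the size of the gaps: \eqref{eq:main} produces $m+1$ primes within a distance $\exp((1/c+o(1))m)$.

Maynard \cite{dense} obtained an estimate of this kind for $\delta>\frac7{12}$. Alweiss and Luo \cite[Theorems~1.1 and~4.1]{al} proved \eqref{eq:main} for all $\delta\geq0.525$. For large $k$ they allow any $c<0.03(\delta-0.525+\epsilon_0)$, where $\epsilon_0$ is a small unspecified constant.

In general, the sieve gives any $c<\theta/2$ if the primes of the interval are equidistributed to moduli up to $x^\theta$. The Generalized Riemann Hypothesis (GRH) supplies every $\theta<\delta-\frac12$, and so yields
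\begin{equation}\label{eq:grh}
c<\tfrac12\big(\delta-\tfrac12\big).
\end{equation}
For $\delta>\frac35$ the same level is known unconditionally from the work of Perelli, Pintz, and Salerno \cite{pps}. When $\delta=1$, Zhang's theorem and its refinements \cite{p8a,stadlmann} go beyond \eqref{eq:grh}. Andersson \cite{andersson} raised the problem of carrying Zhang's equidistribution estimate over to intervals of length $x^\delta$ with $\delta<1$.

We do this for every $\delta>\frac35$. Put
\[
\vartheta(\delta)=\delta-\frac12+\eta(\delta),\qquad
\eta(\delta)=\begin{cases}\displaystyle\min\Big\{\frac{5\delta-3}{6},\ \frac{8\delta-3}{108},\ \frac{3}{140}\Big\}&\text{if }\frac35<\delta\leq1,\\[2mm] 0&\text{if }\frac12<\delta\leq\frac35.\end{cases}
\]
Thus $\eta(\delta)\geq\frac1{60}$ for $\delta\geq0.62$, and $\eta(\delta)=\frac3{140}$ for $\delta\geq\frac{93}{140}=0.664\ldots$

\begin{theorem}\label{thm:main}
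Suppose either that $\frac35<\delta\leq1$, or that $\frac12<\delta\leq\frac35$ and GRH holds. Let $0<c<\vartheta(\delta)/2$. For each $k\geq k_0(\delta,c)$ there is $c_1=c_1(k,\delta,c)>0$ such that \eqref{eq:main} holds for every admissible set $\HH$ of $k$ forms, whenever $x$ is sufficiently large and $x^\delta\leq h\leq x$. The implied constant may depend on $\delta$, $c$, and $\HH$.
\end{theorem}

Applying this to an admissible set of shifts of diameter $O(k\log k)$, with $k\asymp e^{m/c}$, we get the following.

\begin{corollary}
Let $\delta$ be as in Theorem~\ref{thm:main} and let $C>2/\vartheta(\delta)$. For each $m\geq1$ there is $k$ such that, for large $x$ and $x^\delta\leq h\leq x$, the interval $[x-h,x]$ contains $\gg h/(\log x)^k$ strings of $m+1$ consecutive primes of diameter $O_{\delta,C}(e^{Cm})$.
\end{corollary}

For example, at $\delta=\frac23$ we may take $C=10.64$. The bound \eqref{eq:grh} requires $C>12$, and the constant of \cite{al} gives $C\approx235$.

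The case $\delta\leq\frac35$ of Theorem~\ref{thm:main} is a routine consequence of GRH. We include it because the recent preprints \cite{hughes,pintz26} report a formally verified proof of the Riemann Hypothesis, which \cite{hughes} attributes to Alp\"oge and applies to Dirichlet $L$-functions as well. We know that work only through these reports, so we keep GRH as a stated hypothesis. Granting it, Theorem~\ref{thm:main} covers all $\delta>\frac12$.

The new content of the theorem is the term $\eta(\delta)$ for $\frac35<\delta<1$. Its proof uses no hypothesis, and it takes us past the moduli that the error term under GRH can handle. (At $\delta=1$ the results of \cite{p8a,stadlmann} are stronger.) Ideally one would have \eqref{eq:main} with $c$ bounded away from $0$ as $\delta\to\frac12$, and we do not achieve this. Our bilinear estimate needs both variables to exceed $x^{1-\delta}$, and for $\delta\leq\frac35$ a product of five factors of size $x^{1/5}$ cannot be split in that way.

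Our method builds on that of Zhang and of Polymath \cite{p8a}. From those papers we take the division into three types of sums and the ways of factoring the modulus before each use of the Cauchy--Schwarz inequality. The number $\frac3{140}$ corresponds to their Type~I condition $56\varpi+4\sigma<1$. The restriction to smooth moduli goes back to Motohashi and Pintz \cite{mp}, and we remove the characters of small conductor at the outset, in the spirit of Drappeau \cite{drappeau}. Our contribution is to arrange these arguments so that the short interval acts as one more factor of the modulus, of size $x^{1-\delta}$ and common to all terms, with no further loss.

Section~\ref{sec:defs} fixes notation and states the equidistribution theorem, Theorem~\ref{thm:equi}. Section~\ref{sec:sums} evaluates the sieve sums, and Section~\ref{sec:density} deduces Theorem~\ref{thm:main}. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:equi}.

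\section{Notation and Background}\label{sec:defs}

We put $\LL=\log x$ and $e(t)=e^{2\pi it}$, and $n\sim N$ means $N\leq n<2N$. We write $X\la Y$ if $|X|\ll_\kappa x^\kappa Y$ for every $\kappa>0$. A quantity is \emph{negligible} if it is $O_A(x^{-A})$ for every $A$. We use freely the divisor bound, and the resulting estimate $\sum_{1\leq n\leq N}(n,d)\la N$ for $d\leq x^{O(1)}$. For an interval $J$, let
\[
E(J;q,a)=\sum_{\substack{n\in J\\ n\equiv a\bmod q}}\Lambda(n)-\frac{|J|}{\phi(q)}.
\]
Given integers $a,W$ and a number $\eps>0$, let $\Sm$ be the set of squarefree positive integers that are coprime to $aW$ and have no prime factor above $x^\eps$.

\begin{defn}
Let $0<\theta<\delta\leq1$. We say that $\BV(\delta,\theta)$ holds if there is $\eps>0$ such that, for all fixed $W\geq1$ and $A>0$,
\[
\sum_{q\leq x^\theta,\ q\in\Sm}|E(J;Wq,a)|\ll_{W,A}x^\delta\LL^{-A}
\]
uniformly for integers $a$ coprime to $W$ and intervals $J\subset[x,2x]$ with $|J|\leq x^\delta$.
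\end{defn}

Under GRH each term is $O(x^{1/2}\LL^2)$, so $\BV(\delta,\theta)$ holds for $\theta<\delta-\frac12$. We shall use the following unconditional substitute.

\begin{theorem}[Perelli, Pintz, and Salerno \cite{pps}]\label{thm:pps}
If $\frac35<\delta\leq1$ and $\theta<\delta-\frac12$, then for every $A>0$,
\[
\sum_{q\leq x^\theta}\ \max_{(a,q)=1}\ \max_{J\subset[x,2x],\ |J|\leq x^\delta}|E(J;q,a)|\ll_Ax^\delta\LL^{-A}.
\]
\end{theorem}

Our main technical result raises the level for smooth moduli.

\begin{theorem}\label{thm:equi}
If $\frac35<\delta\leq1$ and $0<\theta<\vartheta(\delta)$, then $\BV(\delta,\theta)$ holds.
\end{theorem}

For a real function $F$ on $[0,\infty)^k$, put
\[
I_k(F)=\int F^2,\qquad J_k^{(m)}(F)=\int\Big(\int F\,dt_m\Big)^2\prod_{i\neq m}dt_i.
\]

\begin{prop}[Maynard \cite{maynard}]\label{prop:F}
For all large $k$ there is a smooth $F_0$, compactly supported in the region $0<t_i<(\log k)^{-2}$, $\sum_it_i<1$, such that
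\[
\sum_{m=1}^kJ^{(m)}_k(F_0)>(\log k-2\log\log k-3)\,I_k(F_0).
\]
\end{prop}

The support condition can be read off from the proof of \cite[Proposition~4.3]{maynard}. The function used there vanishes unless $t_i\leq(e^A-1)/(Ak)$ for all $i$, where $A=\log k-2\log\log k$, and it may be approximated in $L^2$ by smooth functions.

\section{Estimates on the Weighted Sums}\label{sec:sums}

In this section and the next, $\delta$ and $c$ are as in Theorem~\ref{thm:main}. Fix $\theta$ with $2c<\theta<\vartheta(\delta)$. By Theorem~\ref{thm:equi} or by GRH, $\BV(\delta,\theta')$ holds for some $\theta'>\theta$, with some $\eps>0$. Put $F(t)=F_0(2t/\theta)$. If $k\geq k_0(\delta,c)$, then $F$ is supported where $t_i<\eps/2$ and $\sum_it_i<\theta/2$, and
\begin{equation}\label{eq:ratio}
\sum_mJ_k^{(m)}(F)>c\,I_k(F)\log k.
\end{equation}
As in \cite{p8b}, define
\[
f(t)=\int_{t_1}^\infty\!\!\cdots\int_{t_k}^\infty F,\qquad
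\lambda_{\vec d}=f\Big(\frac{\log d_1}{\LL},\dots,\frac{\log d_k}{\LL}\Big)\prod_i\mu(d_i),\qquad
w(n)=\Big(\sum_{d_i\mid L_i(n)\,\forall i}\lambda_{\vec d}\Big)^2.
\]
Let $W_0$ be the product of the primes that are at most $k$ or divide $\prod_ia_i\prod_{i<j}(a_ih_j-a_jh_i)$. Choose $v_0$ so that every $L_i(v_0)$ is coprime to $W_0$. Replacing $h$ by $h/3$, we assume $x^\delta/3\leq h\leq x/3$. Set
\[
\mathcal N=\{x-h<n\leq x:\ n\equiv v_0\bmod W_0\},\qquad
\Xi=\frac{\mathfrak Sh}{W_0}\Big(\frac{W_0}{\phi(W_0)\LL}\Big)^k,
\]
where $\mathfrak S=\prod_{p\nmid W_0}(1-k/p)(1-1/p)^{-k}\asymp_k1$.

\begin{prop}\label{prop:S1}
We have $\sum_{n\in\mathcal N}w(n)=(I_k(F)+o(1))\,\Xi$.
\end{prop}

\begin{proof}
Expand the square. A pair $\vec d,\vec e$ contributes only if $W_0$ and the $[d_i,e_i]$ are pairwise coprime, a condition we mark with a dash. So the sum is
\[
\frac h{W_0}\sideset{}{'}\sum_{\vec d,\vec e}\frac{\lambda_{\vec d}\lambda_{\vec e}}{\prod_i[d_i,e_i]}+O(x^{\theta+o(1)}).
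\]
We evaluate this as in \cite[Lemma~4.1]{p8b}, but with $W_0$ fixed. Extend $e^{t_1+\dots+t_k}f(t)$ to a smooth compactly supported function on $\mathbb R^k$. Fourier inversion gives
\[
\lambda_{\vec d}=\int_{\mathbb R^k}g(u)\prod_i\mu(d_i)d_i^{-z_i}\,du,\qquad z_i=\frac{1+\mathrm iu_i}{\LL},
\]
with $g$ rapidly decreasing. The dashed sum is therefore $\iint g(u)g(u')\prod_{p\nmid W_0}E_p\,du\,du'$, where
\[
E_p=1-\frac1p\sum_{i=1}^k\big(p^{-z_i}+p^{-z_i'}-p^{-z_i-z_i'}\big).
\]
Let $\zeta_0$ be the zeta function without its Euler factors at $p\mid W_0$. Then
\begin{equation}\label{eq:euler}
\prod_{p\nmid W_0}E_p=G(z,z')\prod_{i=1}^k\frac{\zeta_0(1+z_i+z_i')}{\zeta_0(1+z_i)\zeta_0(1+z_i')},
\end{equation}
where $G=\prod_{p\nmid W_0}(1+O_k(p^{-2}))$ is continuous for nonnegative real parts, and $G(0,0)=\mathfrak S$. The $i$th quotient is $\ll\LL^{-1}(1+|u_i|)^2(1+|u_i'|)^2$. For fixed $u,u'$ it is asymptotic to
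\[
\frac{W_0}{\phi(W_0)\LL}\cdot\frac{(1+\mathrm iu_i)(1+\mathrm iu_i')}{2+\mathrm iu_i+\mathrm iu_i'}.
\]
The result follows by dominated convergence, since
\[
\iint g(u)g(u')\prod_i\frac{(1+\mathrm iu_i)(1+\mathrm iu_i')}{2+\mathrm iu_i+\mathrm iu_i'}\,du\,du'=\int_{[0,\infty)^k}(\partial_1\cdots\partial_kf)^2=I_k(F).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:S2}
For $1\leq m\leq k$ we have $\sum_{n\in\mathcal N}1_\PP(L_m(n))w(n)=(J^{(m)}_k(F)+o(1))\,\Xi$.
\end{prop}

\begin{proof}
Define $w_m$ like $w$, but with the restriction $d_m=1$. Then $w(n)=w_m(n)$ when $L_m(n)$ is prime. Since $w_m(n)\la1$, proper prime powers contribute $\la hx^{-1/2}$, and it suffices to evaluate $\LL^{-1}\sum_{n\in\mathcal N}\Lambda(L_m(n))w_m(n)$.

Put $W=a_mW_0$ and $J=L_m((x-h,x])$, and expand the square. The number $L_m(n)$ then runs over the integers of $J$ in a single class modulo $Wq$, where $q=\prod_{i\neq m}[d_i,e_i]\leq x^\theta$. This class is $L_m(v_0)$ modulo $W$, and is $\overline{a_i}(a_ih_m-a_mh_i)$ modulo each prime dividing $[d_i,e_i]$. In particular it is a reduced class. Since $\phi(W)=a_m\phi(W_0)$, the main term is
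\[
\frac{h}{\phi(W_0)\LL}\sideset{}{'}\sum_{d_m=e_m=1}\frac{\lambda_{\vec d}\lambda_{\vec e}}{\prod_i\phi([d_i,e_i])}.
\]
The previous computation applies in $k-1$ variables, with $1/(p-1)$ for $1/p$ in $E_p$. The singular series is again $\mathfrak S$, because $(1-\frac{k-1}{p-1})(1-\frac1p)=1-\frac kp$. So the main term is $(J_k^{(m)}(F)+o(1))\Xi$.

For the error term we use an averaging device from \cite{p8b}. For each prime $p\leq x^{\eps/2}$ not dividing $W_0$, choose an index $i\neq m$ uniformly and independently at random. Let $a$ be congruent to $\overline{a_i}(a_ih_m-a_mh_i)$ modulo each such $p$, and to $L_m(v_0)$ modulo $W$. A given assignment of indices to the primes of $q$ has probability $(k-1)^{-\omega(q)}$ and arises from at most $3^{\omega(q)}$ pairs $\vec d,\vec e$. Hence the error is at most a constant times the expectation of
\[
\sum_{q}(3k)^{\omega(q)}|E(J;Wq,a)|,
\]
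where $q\leq x^\theta$ runs over squarefree products of these primes. Cut $J$ into $O(hx^{-\delta})$ intervals and apply $\BV(\delta,\theta')$ at a scale $\asymp x$. This gives $\sum_q|E(J;Wq,a)|\ll_Ah\LL^{-A}$. By Cauchy--Schwarz and the trivial bound $E(J;Wq,a)\ll h\LL/q$, the same holds with the weight $(3k)^{\omega(q)}$.
\end{proof}

\section{Density of Bounded Gaps in Short Intervals}\label{sec:density}

As in \cite{pintz} and \cite{al}, we first show that the $n$ for which some $L_j(n)$ has a small prime factor carry little weight.

\begin{lemma}\label{lem:small}
If $x$ is large, $p\nmid W_0$, $p\leq x^{(\delta-\theta)/2}$, and $1\leq j\leq k$, then
\[
\sum_{n\in\mathcal N,\ p\mid L_j(n)}w(n)\ll_{k,F}\frac{(\log p)^2}{p\,\LL^2}\,\Xi.
\]
\end{lemma}

\begin{proof}
Repeat the proof of Proposition~\ref{prop:S1}. The error $O(x^{\theta+o(1)})$ is acceptable. Since $p$ divides no $L_i(n)$ with $i\neq j$, the factor $E_p$ is replaced by
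\[
\frac1p(1-p^{-z_j})(1-p^{-z_j'})\ll\frac{(\log p)^2}{p\,\LL^2}(1+|u_j|)(1+|u_j'|).
\]
The product of the other Euler factors is $O_k(1)$ times the product of quotients in \eqref{eq:euler}. Take absolute values and apply dominated convergence as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:ratio} and Propositions~\ref{prop:S1} and~\ref{prop:S2}, there is $\nu=\nu(k,\delta,c)>0$ such that for large $x$,
\[
\sum_{n\in\mathcal N}\Big(\sum_{i=1}^k1_\PP(L_i(n))-c\log k\Big)w(n)\geq2\nu\,\Xi.
\]
By Lemma~\ref{lem:small}, the $n$ for which $\prod_iL_i(n)$ has a prime factor below $x^{c_1}$ contribute $O_{k,F}(c_1^2\,\Xi)$. This is at most $\nu\,\Xi$ for a suitable $c_1=c_1(k,\delta,c)>0$. For the remaining $n$, each $L_i(n)$ has $O(1/c_1)$ prime factors, so $w(n)\ll1$. Hence $\gg\Xi\gg h\LL^{-k}$ of them make a positive contribution, and each of these is counted in \eqref{eq:main}.
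\end{proof}

\section{Proof of Theorem~\ref{thm:equi}}\label{sec:proof}

We may write $\theta=\delta-\frac12+\eta$ with $0<\eta<\eta(\delta)$. The definition of $\eta(\delta)$ allows us to fix $\gamma$ with
\begin{equation}\label{eq:gamma}
\max\Big\{1-\delta,\ \frac14+7\eta,\ \frac13\Big\}<\gamma<\min\Big\{\frac25,\ \frac{2\delta}3-2\eta\Big\}.
\end{equation}
Let $\eps>0$ be sufficiently small in terms of $\delta,\eta,\gamma$. Put
\[
H=x^\delta,\qquad T=x/H.
\]
Implied constants may depend on these fixed exponents and on $W$, but not on $a$.

Throughout, $\Phi$ is a smooth function supported in a subinterval of $[x,2x]$ of length at most $H$, with $0\leq\Phi\leq1$ and $\Phi^{(j)}\la H^{-j}$ for each $j$. A smooth function $\psi$ is \emph{inert at scale $N$} if it is supported on $t\asymp N$ and $\psi^{(j)}\la N^{-j}$ for each $j\geq0$. If a variable $r$ has the dyadic range $r\sim R$, we write $\E_r=R^{-1}\sum_{r\sim R}$.

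For $q\in\Sm$, define
\[
P_q(n)=q\,1_{n\equiv a\bmod q},\qquad
D_q(n)=\prod_{p\mid q}\Big(P_p(n)-\frac{p}{p-1}1_{p\nmid n}\Big)=\frac q{\phi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\overline\chi(a)\chi(n),
\]
where the star restricts to primitive characters. Expanding the product gives
\begin{equation}\label{eq:expand}
\frac{D_q(n)}q=\sum_{bf=q}\frac{\mu(f)}{\phi(f)}1_{(n,f)=1}\frac{P_b(n)}b.
\end{equation}
Theorem~\ref{thm:pps} will deal with small $q$. For large $q$ we prove the following.

\begin{prop}\label{prop:large}
Let $\xi$ be a Dirichlet character modulo $W$, and suppose that
\begin{equation}\label{eq:Q}
x^{1/2-\eps}\leq TQ\leq x^{1/2+\eta}.
\end{equation}
Then the estimate
\begin{equation}\label{eq:goal}
\sum_{q\sim Q,\ q\in\Sm}\frac1q\Big|\sum_n\mathcal F(n)\Phi(n)D_q(n)\Big|\la Hx^{-\eps/4}
\end{equation}
holds for $\mathcal F=\Lambda\xi$.
\end{prop}

\subsection{Exponential sums}

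The sums we meet have both an arithmetic and an archimedean phase. In the next two lemmas, $C$ is their joint conductor, and all parameters are at most $x^{O(1)}$. For $g$ of period $d$, put $\hat g(c)=d^{-1}\sum_{n\bmod d}g(n)e(cn/d)$.

\begin{lemma}\label{lem:complete}
Let $\psi$ be inert at scale $N$ and let $Y\geq0$. Let $f$ be real, with $|f''|\gg YN^{-2}$ and $f^{(j)}\ll_jYN^{-j}$ for $j\geq1$, on an interval containing the support of $\psi$. Let $g$ have period $d$, and suppose that $|\hat g(c)|\leq B(c,d)^{1/2}d^{-1/2}$ for all integers $c\neq0$. Put $C=d(1+Y)$. Then
\[
\frac1N\sum_n\psi(n)g(n)e(f(n))\la\frac{BC^{1/2}}N+\frac{|\hat g(0)|}{(1+Y)^{1/2}}.
\]
\end{lemma}

\begin{proof}
By Poisson summation the left side is $N^{-1}\sum_c\hat g(c)\int\psi(t)e(f(t)-ct/d)\,dt$. Each integral is $\la N(1+Y)^{-1/2}$, by the second derivative test if $Y\geq1$ and trivially otherwise. For any fixed $\kappa>0$, integration by parts lets us discard the terms with $|c|>x^\kappa C/N$. Summing over the remaining $c$ gives the claim.
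\end{proof}

We now combine this with the $q$-analogue of van der Corput's method \cite{gr}.

\begin{lemma}\label{lem:vdc}
Let $d\in\Sm$ and $d_0\mid d$. Let $g=\prod_{p\mid d}g_p$, where $g_p\ll1$ has period $p$. For each $p\mid d/d_0$, suppose that there are $|z_p|=1$ and integers $b_p,s_p$, with $p\nmid b_p$, such that
\begin{equation}\label{eq:kloost}
g_p(n)=z_p\,e\big(b_p\overline{(n+s_p)}/p\big)+O(1/p)\qquad\text{whenever }p\nmid n+s_p.
\end{equation}
Let $\psi$ be inert at scale $N$, let $Y\geq0$, and put $C=d(1+Y)$. Then
\[
\frac1N\sum_n\psi(n)g(n)e(\pm YN/n)\la d_0^{1/4}\big(x^\eps C^{1/6}N^{-1/2}+C^{-1/6}\big).
\]
\end{lemma}

\begin{proof}
Put $\rho=C^{1/3}$. The claim is trivial if $\rho>N$, so assume that $K=\lfloor N/\rho\rfloor\geq1$. Let $d_1$ be the largest divisor of $d$ not exceeding $\rho$, and let $d_2=d/d_1$. Either $d_2=1$ or $d_1>\rho x^{-\eps}$, and in both cases $d_2\leq x^\eps\rho^2$.

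Average over the shifts $n\mapsto n+jd_1$ for $1\leq j\leq K$, and apply Cauchy--Schwarz. The factors $g_p$ with $p\mid d_1$ are unchanged by these shifts. So the square of the left side is
\[
\la\frac1K+\frac1K\sum_{1\leq j<K}\Big|\frac1N\sum_n\psi(n+jd_1)\overline{\psi(n)}\,g^{[j]}(n)\,e\Big(\pm\Big(\frac{YN}{n+jd_1}-\frac{YN}n\Big)\Big)\Big|,
\]
where $g^{[j]}(n)=\prod_{p\mid d_2}g_p(n+jd_1)\overline{g_p(n)}$. If $p\nmid jd_0$, Weil's bound for sums of $e(R(n)/p)$, with $R$ a nonconstant rational function of bounded degree, shows that all Fourier coefficients of the factor at $p$ are $O(p^{-1/2})$. Thus all Fourier coefficients of $g^{[j]}$ are $\la(d_0(j,d)/d_2)^{1/2}$.

The new phase satisfies the hypotheses of Lemma~\ref{lem:complete} with $Yjd_1/N$ in place of $Y$. The conductor is then $C_j=d_2+dYj/N$, and
\[
(j/K)\rho^2\ll C_j\ll x^\eps\rho^2.
\]
Hence the square of the left side is
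\[
\la\frac\rho N+\frac{d_0^{1/2}}K\sum_{1\leq j<K}(j,d)^{1/2}\Big(\frac{x^\eps\rho}N+\frac{(K/j)^{1/2}}\rho\Big)\la d_0^{1/2}\Big(\frac{x^\eps\rho}N+\frac1\rho\Big).\qedhere
\]
\end{proof}

For squarefree $q$, let $\tau(\chi)$ denote the Gauss sum and put
\[
\KK_q(b)=\frac1{q\phi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\tau(\chi)^3\overline\chi(b)=\prod_{p\mid q}\KK_p\big(b\,\overline{(q/p)}^{\,3}\big).
\]

\begin{lemma}\label{lem:kl}
Let $q,q'$ be squarefree, $(b,q)=(b',q')=1$, and $d=[q,q']$. Put $g(l)=\KK_q(bl)\overline{\KK_{q'}(b'l)}$. Then
\[
\hat g(c)\la(c,d)^{1/2}d^{-1/2},\qquad \hat g(0)\la1_{q=q'}\frac{(q,b-b')}q.
\]
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem we may work one prime at a time. We have $\KK_p(0)=0$, and for $p\nmid l$,
\[
\KK_p(l)=\Kl_3(l)+\frac1{p(p-1)},\qquad \Kl_3(l)=\frac1p\sum_{y_1y_2y_3\equiv l\bmod p}e\Big(\frac{y_1+y_2+y_3}p\Big).
\]
Deligne's theorem gives $|\Kl_3(l)|\leq3$. For $p\nmid bb'c$ we also have
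\[
\sum_{l=1}^{p-1}\Kl_3(bl)e(cl/p)\ll p^{1/2},\qquad \sum_{l=1}^{p-1}\Kl_3(bl)\overline{\Kl_3(b'l)}e(cl/p)\ll p^{1/2}.
\]
The first sum is a classical Kloosterman sum minus $1/p$. The second bound is due to Birch and Bombieri \cite[Appendix]{fi}; see also \cite[Section~6]{p8a}. At the frequency $0$, orthogonality of characters shows that $\KK_p$ has mean zero, and that
\[
\frac1p\sum_{l\bmod p}\KK_p(bl)\overline{\KK_p(b'l)}=\frac1{p-1}\sideset{}{^*}\sum_{\chi\bmod p}\overline\chi(b)\chi(b')\ll\frac{(p,b-b')}p.
\]
Both claims follow.
\end{proof}

\subsection{Estimates for convolutions}

We assume \eqref{eq:Q} throughout this subsection. We shall use the fact that, for a bounded number of moduli $q_1,\dots,q_j$ in dyadic ranges,
\begin{equation}\label{eq:lcm}
\E_{q_1,\dots,q_j}\frac{q_1\cdots q_j}{[q_1,\dots,q_j]}\ll\sum_{q_1,\dots,q_j}\frac1{[q_1,\dots,q_j]}\la1.
\end{equation}

\begin{lemma}\label{lem:II}
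Let $MN\asymp x$ and $x^\gamma\ll N\ll x^{1/2}$. Let $\alpha_m,\beta_n\la1$ be supported on $m\asymp M$ and $n\asymp N$. Then \eqref{eq:goal} holds for $\mathcal F=\alpha*\beta$.
\end{lemma}

\begin{proof}
\emph{Step 1: factoring the modulus.} Since $q\in\Sm$ and $q\geq x^{1/10-\eps}$, we can write $q=q'v$ with $x^{\eta+3\eps}\leq v\leq x^{\eta+4\eps}$. Then $Tq'\ll x^{1/2-3\eps}$. Expand $D_{q'}$ by \eqref{eq:expand}, with $q'=bf$. As $\sum_{f\leq x}1/\phi(f)\la1$, we may fix $f$ and absorb the condition $(mn,f)=1$ into $\alpha$ and $\beta$.

Write $b=ru$, where $r$ is the largest divisor of $b$ not exceeding $Nx^{-\eps}/T$. This quantity exceeds $1$ because $\gamma>1-\delta$. If $u>1$, then $r>Nx^{-2\eps}/T$, and so $Tru^2=Tb^2/r\ll Mx^{-4\eps}$. If $u=1$, then $Tru^2\leq Nx^{-\eps}\ll Mx^{-\eps}$. We may therefore work in dyadic ranges $r\sim R$, $u\sim U$, $v\sim V$ with
\begin{equation}\label{eq:K}
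K_1:=\frac N{TR}\gg x^\eps,\qquad K_2:=\frac M{TRU^2}\gg x^\eps,\qquad x^\eps\ll V\ll x^{\eta+4\eps}.
\end{equation}
It suffices to prove $|S|^4\la H^4x^{-\eps}$, where
\[
S=\E_r\sum_m\alpha_m\sum_n\beta_n\,\E_u\Gamma_{r,u}(mn),\qquad
\Gamma_{r,u}(y)=\Phi(y)P_r(y)P_u(y)\,\E_v\lambda_{r,u,v}D_v(y),
\]
and the coefficients $|\lambda_{r,u,v}|\leq1$ are supported on $ruv\in\Sm$.

\medskip
\emph{Step 2: two applications of Cauchy--Schwarz.} First,
\begin{equation}\label{eq:cs1}
|S|^2\la M\,\E_{r,u,u'}\sum_{n,s}\beta_n\overline{\beta_{n+s}}\sum_{m\in\mathbb Z}\Gamma_{r,u}(mn)\overline{\Gamma_{r,u'}(m(n+s))}.
\end{equation}
Since $P_r^2=rP_r$, the terms with $s=0$ contribute
\[
\la MR\,\E_{r,u,u',v,v'}\sum_y\Phi(y)\,|P_rP_uP_{u'}D_vD_{v'}|(y).
\]
The periodic function here has period $\ll RU^2V^2\ll MV^2/T\ll H$. At a prime dividing $j$ of the five moduli its local mean is $O(p^{j-1})$. By \eqref{eq:lcm}, these terms are $\la MRH\ll H^2/K_1$.

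A nonzero term with $s\neq0$ has $|s|\ll H/M\asymp N/T$ and $r(u,u')\mid s$. So there are $O(NK_1)$ pairs $(n,s)$ for each $r$. Apply Cauchy--Schwarz to the variables $r,u,u',n,s$ in this part of \eqref{eq:cs1}, and majorize the range of $n$ by a nonnegative $\psi$ that is inert at scale $N$. On opening the square we get two variables $m$ and $m+t$, with $|t|\ll M/T$ and $r[u,u']\mid t$. Thus
\begin{equation}\label{eq:st}
s=r(u,u')s_0,\quad t=r[u,u']t_0,\qquad 0<|s_0|\ll\frac{K_1}{(u,u')},\quad |t_0|\ll K_2(u,u').
\end{equation}
There are $O(K_1K_2)$ such pairs $(s,t)$.

For these shifts the four factors $P_r$ coincide, as do the two factors $P_u$ and the two factors $P_{u'}$. Removing the repetitions produces a factor $r^3uu'$. Since $M^2NK_1\cdot R^3U^2H\cdot K_1K_2\asymp H^4$, we obtain
\begin{equation}\label{eq:cs2}
\frac{|S|^4}{H^4}\la\frac1{K_1^2}+\frac1{K_1K_2}\,\E_{r,u,u',v_1,\dots,v_4}\sum_{s,t}|Z|,\qquad Z=\frac1H\sum_{m,n}\Psi(m,n)g(m,n),
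\end{equation}
where
\begin{align*}
\Psi(m,n)&=\psi(n)\Phi(mn)\Phi(m(n+s))\Phi((m+t)n)\Phi((m+t)(n+s)),\\
g(m,n)&=(P_rP_uD_{v_1})(mn)\,(P_{u'}D_{v_2})(m(n+s))\,D_{v_3}((m+t)n)\,D_{v_4}((m+t)(n+s)).
\end{align*}
The moduli are restricted by $ruv_1,\ ru'v_2,\ ruv_3,\ ru'v_4\in\Sm$.

\medskip
\emph{Step 3: Poisson summation.} Let $d\in\Sm$ be the least common multiple of the seven moduli $r,u,u',v_1,\dots,v_4$. Let $j_p$ be the number of them divisible by $p$, and put
\[
G=\frac{ruu'v_1v_2v_3v_4}d=\prod_{p\mid d}p^{j_p-1}.
\]
Poisson summation in $m$, followed by the substitution $y=mn$, gives
\begin{equation}\label{eq:poisson}
Z=\sum_{c\in\mathbb Z}Z_c,\qquad Z_c=\frac1H\int\sum_n\frac{\Psi(y/n,n)}n\,g_c(n)\,e\Big(-\frac{cy}{dn}\Big)dy,
\end{equation}
where $g_c(n)=d^{-1}\sum_{m\bmod d}g(m,n)e(cm/d)$. The variable $y$ lies in the support of $\Phi$, and
\[
\Psi(y/n,n)=\psi(n)\Phi(y)\Phi(y+sy/n)\Phi(y+tn)\Phi(y+sy/n+tn+st).
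\]
For fixed $y$ this is inert at scale $N$, because $|s|y/N+|t|N\ll H$. This is the reason that the short interval causes no further loss. Also $\partial_m^j\Psi\la(T/M)^j$ and $dT/M\ll V^4/(GK_2)$, so the terms with $|c|>V^4/G$ are negligible.

By the Chinese Remainder Theorem, $g_c=\prod_{p\mid d}g_{c,p}$. For fixed $n$, each of the $j_p$ factors of $g$ at $p$ is $O(p)$ on at most one class of $m$ modulo $p$, namely where its argument is congruent to $a$. On the other classes it is $O(1)$. Therefore
\begin{equation}\label{eq:local}
g_{c,p}(n)\ll p^{j_p-1}.
\end{equation}
If $j_p\geq2$, this improves to $O(p^{j_p-2})$ unless all $j_p$ congruences have a common solution $m$.

\medskip
\emph{Step 4: the frequency $c=0$.} Let $p\mid v_1$ and $p\nmid s_0t_0$. We claim that $g_{0,p}(n)\ll p^{j_p-2}$ for $n$ outside a set $\Omega_p$ of at most two classes modulo $p$.

If $j_p=1$, then $g_{0,p}=0$, because $m\mapsto D_p(mn)$ has mean zero. Suppose that $j_p\geq2$ and that the congruences have a common solution. One of them is $mn\equiv a$. We have $p\nmid ru$, so $p\nmid s$ and $m(n+s)\not\equiv a$. Hence $p\nmid u'v_2$. It follows that $p\nmid t$, so $(m+t)n\not\equiv a$ and $p\nmid v_3$. Thus $p\mid v_4$ and $(m+t)(n+s)\equiv a$, which forces
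\[
tn(n+s)+as\equiv0\pmod p.
\]
This proves the claim. Taking $\Omega_p$ empty for $p\mid s_0t_0$, we find
\[
g_0(n)\la\frac{G\,(v_1,s_0t_0)}{v_1}\prod_{p\mid v_1}\big(1+p\,1_{n\in\Omega_p}\big).
\]
Since $v_1\ll N$, the product has mean $\la1$ over $n\asymp N$. So $Z_0\la G(v_1,s_0t_0)/v_1$. Summing over \eqref{eq:st}, with $t_0=0$ treated separately, we get
\begin{equation}\label{eq:zero}
\frac1{K_1K_2}\sum_{s,t}|Z_0|\la G\Big(\frac1V+\frac1{K_2}\Big)\ll Gx^{-\eps}.
\end{equation}

\emph{Step 5: the frequencies $0<|c|\leq V^4/G$.} Suppose that $j_p=1$ and $p\nmid c$. The factor of $g$ at $p$ is $P_p$ or $D_p$, evaluated at $(m+t')(n+s')$ with $t'\in\{0,t\}$ and $s'\in\{0,s\}$. The function $P_p$ selects $m\equiv a\overline{(n+s')}-t'$, and the other term of $D_p$ contributes $O(1/p)$. So $g_{c,p}$ has the form \eqref{eq:kloost}.

By \eqref{eq:local}, Lemma~\ref{lem:vdc} therefore applies to $g_c/G$, with $d_0\leq G\,(c,d)$ and $Y\asymp|c|M/d$. The conductor satisfies $|c|M\ll C\ll MV^4$. Hence
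\begin{align*}
\sum_{0<|c|\leq V^4/G}|Z_c|&\la G^{5/4}\sum_{1\leq c\leq V^4/G}(c,d)^{1/4}\Big(\frac{x^\eps(MV^4)^{1/6}}{N^{1/2}}+\frac1{(cM)^{1/6}}\Big)\\
&\la G\Big(x^\eps\Big(\frac{V^{28}M}{N^3}\Big)^{1/6}+\Big(\frac{V^{20}}M\Big)^{1/6}\Big).
\end{align*}
We have $M/N^3\ll x^{1-4\gamma}$ and $M\gg x^{1/2}$. Also $28\eta<4\gamma-1$ by \eqref{eq:gamma}, and $20\eta<\frac37$. So the last expression is $\ll Gx^{-\eps}$. Insert this bound and \eqref{eq:zero} in \eqref{eq:cs2}. Since $\E\,G\la1$ by \eqref{eq:lcm}, we conclude that $|S|^4\la H^4x^{-\eps}$.
\end{proof}

\begin{lemma}\label{lem:III}
Let $MN_1N_2N_3\asymp x$, with $N_i\gg1$ and $1\ll M\ll x^{(3\gamma-1)/2}$. Let $\alpha_m\la1$ be supported on $m\asymp M$, and let $\psi_i$ be inert at scale $N_i$. Then \eqref{eq:goal} holds for $\mathcal F=\alpha*\xi\psi_1*\xi\psi_2*\xi\psi_3$.
\end{lemma}

\begin{proof}
\emph{Step 1: Poisson summation.} If $\chi$ is primitive modulo $q$, then
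\[
\sum_{n\bmod Wq}\xi\chi(n)e\Big(\frac{ln}{Wq}\Big)=\xi(q)\chi(W)\,W\hat\xi(l)\,\overline\chi(l)\tau(\chi).
\]
Express $D_q$ by characters and apply Poisson summation to the three smooth variables. The inner sum in \eqref{eq:goal} becomes
\[
\frac{\xi(q)^3}q\sum_{(m,q)=1}\alpha_m\sum_{l_1,l_2,l_3}\hat\xi(l_1)\hat\xi(l_2)\hat\xi(l_3)\,\KK_q\big(a\,\overline{mW^3}\,l_1l_2l_3\big)\,I,
\]
where
\[
I=\int_{\mathbb R^3}\Phi(my_1y_2y_3)\prod_{i=1}^3\psi_i(y_i)e\Big(-\frac{l_iy_i}{Wq}\Big)dy_i.
\]
Only terms with $l_1l_2l_3\neq0$ occur, as $q>1$. Divide them into dyadic boxes $\pm l_i\sim L_i$, and put $Y=1+\max_iL_iN_i/Q$. For any fixed $\kappa>0$, integration by parts shows that the boxes with $Y>x^\kappa T$ are negligible. So it suffices to treat one box with $Y\la T$. We have
\begin{equation}\label{eq:L}
L:=L_1L_2L_3\ll(YQ)^3M/x.
\end{equation}

\emph{Step 2: the integral.} Write $I=m^{-1}\int\Phi(y)I_y\,dy$, where
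\[
I_y=\iint_{y_1y_2y_3=y/m}\ \prod_{i=1}^3\psi_i(y_i)e\Big(-\frac{l_iy_i}{Wq}\Big)\frac{dy_1\,dy_2}{y_1y_2},
\]
and put $X=(|l_1l_2l_3|y/m)^{1/3}/(Wq)\ll Y$. We claim that
\begin{equation}\label{eq:stat}
I_y=Y^{-1}e(\pm3X)\,\Theta_y(l_1,l_2,l_3,m,q),
\end{equation}
where the sign depends only on the box, and $\Theta_y$ and all its derivatives with respect to $\log|l_i|$, $\log m$, $\log q$ are $\la1$.

This is clear if $Y\ll1$, so let $Y$ be large. Suppose first that the numbers $l_iN_i$ are not all of one sign and of comparable size. Then the phase has gradient $\gg Y$ in the coordinates $\log y_1,\log y_2$. So $I_y$ and its derivatives are $\la Y^{-A}$ for every $A$, and \eqref{eq:stat} follows. In the remaining case $X\asymp Y$, and we substitute $y_i=WqXz_i/|l_i|$. The phase becomes $\pm X(z_1+z_2+z_3)$ on a compact part of the surface $z_1z_2z_3=1$, $z_i>0$, and all derivatives of the amplitude are $\la1$. The only critical point is $(1,1,1)$, and it is nondegenerate. Stationary phase in two variables now gives \eqref{eq:stat}.

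After a smooth cutoff, Mellin inversion writes $\Theta_y$ as an integral, of total mass $\la1$, of functions $|l_1|^{\mathrm it_1}|l_2|^{\mathrm it_2}|l_3|^{\mathrm it_3}m^{\mathrm it_4}q^{\mathrm it_5}$. Fix $y$ and the $t_j$, and collect the terms with $|l_1l_2l_3|=l$. Since $\int\Phi\leq H$, it is enough to show that $\Sigma\la x^{-\eps}$, where
\[
\Sigma=\frac1{YQ}\sum_{l\asymp L}\Big|\E_q\lambda_q\frac1M\sum_{(m,q)=1}\alpha_m'\,\KK_q\big(\pm a\,\overline{mW^3}\,l\big)\,e\Big(\pm\frac{3(ly/m)^{1/3}}{Wq}\Big)\Big|.
\]
Here $|\lambda_q|\leq1$ is supported on $\Sm$, and $\alpha'_m\la1$ is supported on $m\asymp M$.

\medskip
\emph{Step 3: Cauchy--Schwarz.} Put $S_0=M(TQ)^4x^{-2+5\eps}$. By \eqref{eq:Q} we have $S_0\geq Mx^\eps$. Also
\[
\frac{S_0}Q=MT(TQ)^3x^{-2+5\eps}\ll x^{3\gamma/2-\delta+3\eta+5\eps},
\]
which is less than $1$ by \eqref{eq:gamma}. In particular $Q\geq M$, and each $q$ can be written as $rs$ with $S_0\leq s\leq S_0x^\eps$. Restrict to dyadic ranges $r\sim R$, $s\sim S$, and apply Cauchy--Schwarz to $r$ and $l$. With $\psi$ inert at scale $L$, this gives
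\[
\Sigma^2\la\Big(\frac L{YQ}\Big)^2\E_{r,s,s'}\frac1{M^2}\sum_{m,m'}\Big|\frac1L\sum_l\psi(l)g(l)\,e\big(Y'(l/L)^{1/3}\big)\Big|.
\]
Here $Y'\ll Y$ is real and independent of $l$, we have $rs,rs'\in\Sm$ and $(m,rs)=(m',rs')=1$, and
\[
g(l)=\KK_{rs}\big(\pm a\,\overline{mW^3}\,l\big)\,\overline{\KK_{rs'}\big(\pm a\,\overline{m'W^3}\,l\big)}.
\]
The period of $g$ is $O(QS)$. By Lemmas~\ref{lem:complete} and~\ref{lem:kl}, the expression in absolute values is
\[
\la\frac{(YQS)^{1/2}}L+1_{s=s'}\frac{(rs,m-m')}{rs}.
\]
The average of the last term is $\la S^{-1}(M^{-1}+Q^{-1})\ll(SM)^{-1}$. Using \eqref{eq:L} and $Y\la T$, we obtain
\[
\Sigma^2\la\frac{(TQ)^{3/2}MS^{1/2}}x+\frac{(TQ)^4M}{x^2S}\ll x^{-1/4+7\eta/2+3\eps}M^{3/2}+x^{-5\eps}.
\]
Since $\eta<\frac3{140}$ and $M\ll x^{1/10}$, the first term on the right is $\ll x^{-1/40+3\eps}$. This proves the lemma.
\end{proof}

\subsection{Final decomposition}

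\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $\mu_0$ be the restriction of $\mu$ to $[1,(2x)^{1/10}]$. On $[1,2x]$, Heath-Brown's identity \cite{hb} reads
\[
\Lambda=\sum_{j=1}^{10}(-1)^{j-1}\binom{10}j\mu_0^{*j}*1^{*(j-1)}*\log.
\]
Apply a smooth dyadic partition of unity to each factor. It then suffices to prove \eqref{eq:goal} for $\mathcal F=\xi f_1*\dots*\xi f_j$, where $j\leq20$, each $f_i\la1$ is supported on $n\asymp N_i$, $N_i\geq1$, $\prod_iN_i\asymp x$, and $f_i$ is inert whenever $N_i\geq x^{1/9}$.

Write $N_i=(N_1\cdots N_j)^{t_i}$. We use \cite[Lemma~3.1]{p8a} with $\sigma=\frac12-\gamma>\frac1{10}$. It shows that nonnegative numbers $t_i$ with sum $1$ satisfy at least one of the following:
\begin{enumerate}
\item[(i)] some $t_i\geq1-\gamma$;
\item[(ii)] some subsum of the $t_i$ lies in $(\gamma,\frac12]$;
\item[(iii)] three of the $t_i$ are at least $1-2\gamma$, and any two of these three have sum at least $1-\gamma$.
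\end{enumerate}

In case (i), fix the product $m$ of the other variables. The function $n\mapsto\xi(n)D_q(mn)$ has period $Wq$ and mean zero. The $\ell$th derivative of $f_i(n)\Phi(mn)$ is $\la(T/N_i)^\ell$, and $N_i/T\gg Qx^{1/20}$ by \eqref{eq:Q}. So the sum over $n$ is negligible, by Poisson summation.

In case (ii), Lemma~\ref{lem:II} applies.

In case (iii), the three factors have length $\gg x^{1/5}$ and so are inert. The product of their lengths is $\gg x^{3(1-\gamma)/2}$. The other factors therefore have total length $M\ll x^{(3\gamma-1)/2}$, and Lemma~\ref{lem:III} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Given $J$ and $A$, choose a unimodal $\Phi$ supported in $J$ and equal to $1$ on $J$ except within $H\LL^{-A-2}$ of the endpoints. For $q\in\Sm$, put
\[
E(q)=\sum_{n\equiv a\bmod Wq}\Lambda(n)\Phi(n)-\frac1{\phi(Wq)}\int\Phi.
\]
Trivial estimation gives $\sum_{q\leq x^\theta,\,q\in\Sm}|E(q)-E(J;Wq,a)|\ll H\LL^{-A}$. Define
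\[
E^*(d)=\sum_{bf=d}\frac{\mu(f)}{\phi(f)}E(b),\qquad\text{so that}\qquad E(q)=\sum_{df=q}\frac{E^*(d)}{\phi(f)}.
\]
Since $\sum_{f\leq x}1/\phi(f)\ll\LL$, it is enough to show that $\sum_{d\leq x^\theta,\,d\in\Sm}|E^*(d)|\ll H\LL^{-A-1}$.

The terms with $d\leq x^{\delta-1/2-\eps}$ contribute $\ll\LL\sum_b|E(b)|$, with $b$ in the same range. This is acceptable by Theorem~\ref{thm:pps}, because $\Phi$ is an average of indicator functions of subintervals of $J$.

For larger $d$ the terms involving $\int\Phi$ cancel, since $\sum_{f\mid d}\mu(f)=0$. Only $O(\LL)$ prime powers in $[x,2x]$ have a factor in common with $d$. So \eqref{eq:expand} gives
\[
E^*(d)=\frac1{\phi(W)}\sum_{\xi\bmod W}\frac{\overline\xi(a)}d\sum_n\Lambda(n)\xi(n)\Phi(n)D_d(n)+O(x^{o(1)}).
\]
By Proposition~\ref{prop:large} and a dyadic decomposition, these $d$ contribute $\la Hx^{-\eps/4}+x^\theta$. As $\theta<\delta$, this completes the proof.
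\end{proof}

\end{document}
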